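\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Basic sets by triangularity]
{Basic sets for the symmetric and alternating groups by triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Brunat and Gramain proved that the partitions
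of $n$ whose $p$-quotient has an empty middle component label a
$p$-basic set of the symmetric group $\sym_n$, and that this set
restricts to a $p$-basic set of the alternating group $\A_n$. We give a
short proof of both results. It rests on finding the leading term of the
product of a Schur function by a monomial symmetric function, and needs
no blocks, wreath products, perfect isometries or
Littlewood--Richardson coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$. For a class function $\varphi$ of a finite group $G$,
write $\varphi^{\circ}$ for its restriction to the $p$-regular elements.
A subset $B$ of $\Irr(G)$ is a \emph{$p$-basic set} if the family
$(\chi^{\circ})_{\chi\in B}$ is a $\Z$-basis of the group generated by
all the $\chi^{\circ}$ with $\chi\in\Irr(G)$. By a theorem of Brauer,
this is the group of generalized Brauer characters of $G$.

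A $p$-basic set of $\sym_n$ has long been known (cf
\cite[6.3.60]{JK}), but it is in general not stable under multiplication
by the sign character, and so is ill-suited to the study of $\A_n$.
Brunat and Gramain found basic sets for $\A_n$ in \cite{BG} for odd $p$,
and in \cite{BG2} for $p=2$. The purpose of this article is to simplify
the proof for odd $p$.

We need some notation. Let $\Lambda$ be the set of all partitions. For
$\lambda\vdash n$, let $\chi_{\lambda}$ be the irreducible character of
$\sym_n$ labelled by $\lambda$, let $\lambda^*$ be the conjugate
partition, and let $(\lambda^{(1)},\ldots,\lambda^{(p)})$ be the
$p$-quotient, numbered as in \cite{BG} (see Section~\ref{partitions}). A
partition is called \emph{$p$-regular} here when $p$ divides none of its
parts. If $\lambda=\lambda^*$, then $\overline{\lambda}$ is the
partition of $n$ formed by the diagonal hook lengths of $\lambda$, that
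is, by the numbers $2(\lambda_i-i)+1$ with $\lambda_i\geq i$. The result
to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{main}
For an odd prime $p$ and an integer $n\geq 1$, put
$$\Lambda_{\emptyset}=\{\lambda\in\Lambda\mid
\lambda^{((p+1)/2)}=\emptyset\}
\quad\text{and}\quad
\B_{\emptyset}=\{\chi_{\lambda}\mid\lambda\in\Lambda_{\emptyset},\
\lambda\vdash n\}.$$
Then $\B_{\emptyset}$ is a $p$-basic set of $\sym_n$. Moreover:
\begin{enumerate}
\item $\Lambda_{\emptyset}$ is stable under $\lambda\mapsto\lambda^*$;
\item a self-conjugate partition $\lambda$ belongs to
$\Lambda_{\emptyset}$ exactly when $\overline{\lambda}$ is $p$-regular.
\end{enumerate}
\end{theorem}

The proof in \cite{BG} goes block by block. Using the generalized
perfect isometries of \cite{KOR} and \cite{Gr}, it passes from a block
of weight $w$ to $\Z_p\wr\sym_w$, then to
$(\Z_p\rtimes\Z_{p-1})\wr\sym_w$, and constructs a basic set there.
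Gramain and Marciuk \cite{GM} later followed the same route to express
every $\chi_{\lambda}^{\circ}$ in terms of $\B_{\emptyset}$.

The earlier work closest to ours is that of Ariki, Nakajima and Yamada
\cite{ANY} (see also \cite{LL}). They consider Schur functions in which
the power sums of degree divisible by $p$ are set to zero. They obtain a
basis by requiring one component of the $p$-quotient to be empty, and
expand the other reduced Schur functions in it by means of
Littlewood--Richardson coefficients. Up to the choice of the component,
this contains the first assertion of Theorem~\ref{main}. We work in
their setting. Our point is that no expansion has to be computed, nor
any sign determined, because one leading term gives both linear
independence and generation over $\Z$. The steps are as follows.
\begin{itemize}
\item Sliding down the beads on the middle runner of the abacus turns a
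partition $\lambda$ into a pair
$(\mu,\alpha)\in\Lambda_{\emptyset}\times\Lambda$.
\item For the lexicographic order on that runner, the product
$m_{p\alpha}s_{\mu}$ has leading term $\pm s_{\lambda}$. These products
thus form a $\Z$-basis of the ring of symmetric functions.
\item The products with $\alpha\neq\emptyset$ span the kernel of
$\varphi\mapsto\varphi^{\circ}$, and the others give $\B_{\emptyset}$.
\end{itemize}

The expansion we use for $m_{p\alpha}s_{\mu}$ is Muir's classical rule;
for the reading of such rules on the abacus, see Loehr \cite{Lo} and
Turek \cite{Tu}. The second step is a variant of the familiar fact that
$m_{p\alpha}s_{\mu}$ has leading term $s_{\mu+p\alpha}$ for the
dominance order; what we change is the order. Other bases made of
products with a factor in the variables $x_i^2$ appear in \cite{AMY}.

Section~\ref{partitions} sets up the abacus and establishes properties
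(1) and (2). Section~\ref{basis} contains the triangularity argument. In
Section~\ref{sets}, we complete the proof of Theorem~\ref{main} and
deduce the basic set of $\A_n$ (Theorem~\ref{alt}).

\section{Partitions and the middle runner}\label{partitions}

From now on $p$ is odd, and partitions are padded with infinitely many
zeros. The \emph{beads} of $\lambda$ are the integers $\lambda_i-i$
($i\geq1$), and the other integers are its \emph{gaps}. If finitely many
beads of $\lambda$ are moved and no two beads end up in the same place,
the result is the set of beads of a unique partition $\nu$, and
$|\nu|-|\lambda|$ is the sum of the displacements. Conjugation is
described by (cf \cite[I, (1.7)]{Mac})
\begin{equation}\label{conj}
x\text{ is a bead of }\lambda\iff -1-x\text{ is a gap of }\lambda^*.
\end{equation}

For $1\leq k\leq p$, the $k$-th \emph{runner} is the set $k-1+p\Z$. The
$j$-th part of $\lambda^{(k)}$ is the number of gaps on this runner
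lying below its $j$-th highest bead (cf \cite[\S2.7]{JK}). The
reflection $x\mapsto-1-x$ exchanges the runners $k$ and $p+1-k$, as
required by \cite[Convention 3.2]{BG}. We shall only need the middle
runner, $k=(p+1)/2$, which is
$$R=\{x\in\Z\mid p\text{ divides }2x+1\}.$$
Thus $\lambda\in\Lambda_{\emptyset}$ means that, on $R$, no bead of
$\lambda$ lies above a gap.

\begin{lemma}\label{properties}
Properties \textup{(1)} and \textup{(2)} of Theorem~\ref{main} hold.
\end{lemma}

\begin{proof}
The reflection $x\mapsto-1-x$ preserves $R$ and reverses its order. By
\eqref{conj}, it takes a bead above a gap of $\lambda$ to a gap below a
bead of $\lambda^*$. This gives (1).

Now let $\lambda=\lambda^*$. The parts of $\overline{\lambda}$ are the
numbers $2x+1$ for the beads $x\geq0$, so $\overline{\lambda}$ is
$p$-regular exactly when $R$ has no bead $x\geq0$. If there is no such
bead, then all the negative elements of $R$ are beads by \eqref{conj},
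and $\lambda\in\Lambda_{\emptyset}$. If there is one, it lies above the
gap $-1-x\in R$, and $\lambda\notin\Lambda_{\emptyset}$.
\end{proof}

For $\lambda\in\Lambda$, let $b(\lambda)=(b_1>b_2>\cdots)$ be the
sequence of its beads on $R$, and let $\alpha=\lambda^{((p+1)/2)}$.
Sliding these beads down $R$ as far as they go, and leaving the other
beads alone, we get a partition $\mu\in\Lambda_{\emptyset}$. Writing
$b(\mu)=(c_1>c_2>\cdots)$, we have
$$b_j=c_j+p\alpha_j\qquad(j\geq1).$$
Conversely, this formula rebuilds $\lambda$ from any
$\mu\in\Lambda_{\emptyset}$ and any $\alpha\in\Lambda$. We therefore
have a bijection
\begin{equation}\label{bij}
\Lambda\longrightarrow\Lambda_{\emptyset}\times\Lambda,\quad
\lambda\longmapsto(\mu,\alpha),\qquad\text{with }
|\lambda|=|\mu|+p|\alpha|.
\end{equation}

\section{A basis for the ring of symmetric functions}\label{basis}

Let $\Sym$ be the ring of symmetric functions in $x_1,x_2,\ldots$ with
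integer coefficients. The monomial functions $m_{\lambda}$ and the Schur
functions $s_{\lambda}$ are two $\Z$-bases of $\Sym$, and an identity of
degree $n$ can be checked in any number $N\geq n$ of variables. In $N$
variables, we have (cf \cite[I.2, I.3]{Mac})
$$s_{\lambda}=a_{\lambda+\delta}/a_{\delta},\quad\text{where}\quad
\delta=(N-1,\ldots,1,0)\quad\text{and}\quad
a_{\beta}=\sum_{w\in\sym_N}\sgn(w)\,w(x^{\beta}).$$
For a partition $\alpha$, we write
$p\alpha=(p\alpha_1,p\alpha_2,\ldots)$.

\begin{proposition}\label{triangular}
The products $m_{p\alpha}s_{\mu}$, for
$(\mu,\alpha)\in\Lambda_{\emptyset}\times\Lambda$, form a $\Z$-basis of
$\Sym$.
\end{proposition}

\begin{proof}
Let $\lambda\vdash n$ correspond to $(\mu,\alpha)$ under \eqref{bij},
with $b_j$ and $c_j$ as above. It is enough to show that
\begin{equation}\label{leading}
m_{p\alpha}s_{\mu}\in\pm s_{\lambda}+
\sum_{\nu\vdash n,\ b(\nu)<b(\lambda)}\Z s_{\nu},
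\end{equation}
where $<$ is the lexicographic order. Indeed, the matrix expressing the
products of degree $n$ in terms of Schur functions is then triangular,
with diagonal entries $\pm1$.

Take $N\geq n$ so large that the $N$ highest beads of $\mu$ include
every $c_j$ with $\alpha_j>0$. Since $m_{p\alpha}$ is symmetric, we have
in $N$ variables
$$m_{p\alpha}s_{\mu}
=\frac{1}{a_{\delta}}\sum_{w\in\sym_N}\sgn(w)\,
w(m_{p\alpha}x^{\mu+\delta})
=\sum_{\gamma}\frac{a_{\mu+\delta+p\gamma}}{a_{\delta}},$$
where $\gamma$ runs over the distinct rearrangements of
$(\alpha_1,\ldots,\alpha_N)$. The entries of $\mu+\delta$ are the $N$
highest beads of $\mu$, shifted by $N$. So the term indexed by $\gamma$
is found by raising the $i$-th highest bead of $\mu$ by $p\gamma_i$, for
all $i\leq N$. This term is $0$ if two beads land in the same place, and
otherwise it is $\pm s_{\nu}$, where $\nu$ is the resulting partition.

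Given $\gamma$, let $pd_j$ be the amount by which the bead $c_j$ is
raised. The conditions $d_j=\alpha_j$ for all $j$ use up all the
non-zero parts of $\alpha$. Hence they hold for exactly one $\gamma$,
whose term is $\pm s_{\lambda}$. For any other non-zero term
$\pm s_{\nu}$, let $j$ be minimal such that $d_j\neq\alpha_j$. The
numbers $d_j,d_{j+1},\ldots$ are taken from
$\alpha_j,\alpha_{j+1},\ldots$, so $d_j<\alpha_j$, and
$d_k\leq\alpha_j$ for $k>j$. As the $c_k$ decrease strictly, we get
$$c_k+pd_k<c_j+p\alpha_j=b_j\qquad\text{for all }k\geq j.$$
No bead has changed runner, so $b(\nu)$ begins with
$b_1,\ldots,b_{j-1}$, followed by a number smaller than $b_j$. This
proves \eqref{leading}.
\end{proof}

\begin{remark}
As an illustration, let $p=3$ and $\lambda=(2,1^4)$. Then $R=1+3\Z$,
$b(\lambda)=(1,-2,-8,\ldots)$, $\mu=\emptyset$ and $\alpha=(1,1)$. Here
\eqref{leading} reads
$$m_{(3,3)}=-s_{(2,1^4)}+\bigl(s_{(3,3)}+s_{(2,2,2)}\bigr)
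+\bigl(s_{(3,1^3)}+s_{(1^6)}-s_{(3,2,1)}\bigr),$$
with $b(\nu)=(1,-5,-8,\ldots)$ in the first bracket and
$b(\nu)=(-2,-5,-8,\ldots)$ in the second.
\end{remark}

\section{The $p$-basic sets of $\sym_n$ and $\A_n$}\label{sets}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

Write $P_k=\sum_ix_i^k$, and let $P_{\pi}$ be the product of the $P_k$
over the non-zero parts $k$ of a partition $\pi$. The $P_{\pi}$ form a
$\Q$-basis of $\Sym_{\Q}=\Q\otimes\Sym$. To a rational-valued class
function $\varphi$ of $\sym_n$, attach
$$\ch(\varphi)=\sum_{\pi\vdash n}z_{\pi}^{-1}\varphi(\pi)P_{\pi},$$
where $\varphi(\pi)$ is the value of $\varphi$ at an element of cycle
type $\pi$, and $z_{\pi}$ is the order of the centralizer of this
element. Frobenius's formula states that
$\ch(\chi_{\lambda})=s_{\lambda}$ (cf \cite[I.7]{Mac}). By definition,
$\varphi^{\circ}=0$ if and only if $\ch(\varphi)$ lies in the ideal $K$
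of $\Sym_{\Q}$ generated by $P_p,P_{2p},\ldots$.

Let $V$ be the space of all $f(x_1^p,x_2^p,\ldots)$, where
$f\in\Sym_{\Q}$ has no constant term. It is closed under multiplication,
and has the two $\Q$-bases $(P_{p\alpha})_{\alpha\neq\emptyset}$ and
$(m_{p\alpha})_{\alpha\neq\emptyset}$. The first basis shows that
$K=V\cdot\Sym_{\Q}$. The second shows, by
Proposition~\ref{triangular}, that
$\Sym_{\Q}=\bigoplus_{\mu\in\Lambda_{\emptyset}}(\Q\oplus V)s_{\mu}$.
Hence
$$K=\bigoplus_{\mu\in\Lambda_{\emptyset}}Vs_{\mu}.$$
In other words, $K$ is the $\Q$-span of those members
$m_{p\alpha}s_{\mu}$ of our $\Z$-basis for which $\alpha\neq\emptyset$.
The remaining members, namely the $s_{\mu}$ with
$\mu\in\Lambda_{\emptyset}$, therefore map to a $\Z$-basis of the image
of $\Sym$ in $\Sym_{\Q}/K$. In degree $n$, this says that
$\B_{\emptyset}$ is a $p$-basic set of $\sym_n$. Together with
Lemma~\ref{properties}, this proves the theorem.\qed

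\begin{remark}
The proof that $\B_{\emptyset}$ is a basic set uses no property of $R$
other than being a runner, and no property of $p$. It applies unchanged
to any integer $p\geq2$ and any fixed component of the $p$-quotient, the
regular elements being those with no cycle of length divisible by $p$.
\end{remark}

\subsection{Restriction to $\A_n$}

Let $n\geq2$, and write $\Res$ and $\Ind$ for restriction and induction
between $\sym_n$ and $\A_n$. We use Frobenius's description of
$\Irr(\A_n)$ (cf \cite[2.5.7, 2.5.13]{JK}). Each pair
$\{\lambda,\lambda^*\}$ with $\lambda\neq\lambda^*$ gives one
irreducible character
$\rho_{\lambda}=\Res\chi_{\lambda}=\Res\chi_{\lambda^*}$. Each
$\lambda=\lambda^*$ gives two, $\rho_{\lambda,+}$ and
$\rho_{\lambda,-}$, which are exchanged by $\sym_n$ and have sum
$\Res\chi_{\lambda}$. This lists $\Irr(\A_n)$ without repetition.
Furthermore, for $g\in\A_n$,
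\begin{equation}\label{split}
\rho_{\lambda,+}(g)\neq\rho_{\lambda,-}(g)\iff
g\text{ has cycle type }\overline{\lambda}.
\end{equation}

In the next proof, linear independence is obtained as in \cite{BG}. For
generation, we replace the parity computation of \cite{BG} by Brauer's
device of evaluating a character at the $p$-regular part of an element
(cf \cite[\S18.4]{Se}).

\begin{theorem}[{\cite[Theorem 5.2]{BG}}]\label{alt}
For every odd prime $p$, the set $\B_{\emptyset,\A_n}$ of irreducible
constituents of the characters $\Res\chi$, $\chi\in\B_{\emptyset}$, is a
$p$-basic set of $\A_n$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. Suppose that $\psi$ is an
integral combination of $\B_{\emptyset,\A_n}$ with $\psi^{\circ}=0$. We
have $\Ind\rho_{\lambda}=\chi_{\lambda}+\chi_{\lambda^*}$ and
$\Ind\rho_{\lambda,\pm}=\chi_{\lambda}$, so $\Ind\psi$ is a combination
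of $\B_{\emptyset}$ by property (1). Since $(\Ind\psi)^{\circ}=0$,
Theorem~\ref{main} gives $\Ind\psi=0$. Thus
$\psi=\sum u_{\lambda}(\rho_{\lambda,+}-\rho_{\lambda,-})$, the sum
being over the self-conjugate $\lambda\vdash n$ in
$\Lambda_{\emptyset}$. The corresponding cycle types
$\overline{\lambda}$ are distinct, and they are $p$-regular by property
(2). Evaluating $\psi$ at elements of these types and using
\eqref{split}, we find that every $u_{\lambda}$ is zero. This proves
linear independence.

Now take $\rho\in\Irr(\A_n)$ outside $\B_{\emptyset,\A_n}$. Either
$\rho=\rho_{\lambda}$, or $\rho=\rho_{\lambda,\pm}$ where, by property
(2), $\overline{\lambda}$ is not $p$-regular. In both cases
$\rho^{\circ}$ is $\sym_n$-invariant, by \eqref{split} in the second.
Choose $k\geq1$ divisible by the $p$-part of $|\A_n|$ and congruent to
$1$ modulo its $p'$-part, so that $g^k$ is the $p$-regular part of $g$
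for all $g\in\A_n$. The function $\theta(g)=\rho(g^k)$ is then
$\sym_n$-invariant, and $\theta^{\circ}=\rho^{\circ}$. It is also a
generalized character: by Newton's identities, it is an integral
polynomial in the exterior powers of $\rho$. By invariance,
$\rho_{\nu,+}$ and $\rho_{\nu,-}$ have the same coefficient in $\theta$
for every $\nu=\nu^*$, so $\theta=\Res\varphi$ for some generalized
character $\varphi$ of $\sym_n$. By Theorem~\ref{main}, there are
integers $v_{\chi}$ with
$\varphi^{\circ}=\sum_{\chi\in\B_{\emptyset}}v_{\chi}\chi^{\circ}$.
Therefore
$$\rho^{\circ}=\sum_{\chi\in\B_{\emptyset}}v_{\chi}(\Res\chi)^{\circ},$$
and each $\Res\chi$ here is a sum of members of $\B_{\emptyset,\A_n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY}
K.~Aokage, H.~Mizukawa and H.-F.~Yamada,
\emph{Compound basis for the space of symmetric functions},
arXiv:0705.2932.

\bibitem{ANY}
S.~Ariki, T.~Nakajima and H.-F.~Yamada,
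\emph{Reduced Schur functions and the Littlewood--Richardson
coefficients}, J. London Math. Soc. (2) \textbf{59} (1999), 396--406.

\bibitem{BG}
O.~Brunat and J.-B.~Gramain,
\emph{A basic set for the alternating group},
J. Reine Angew. Math. \textbf{641} (2010), 177--202. Statement numbers
refer to arXiv:0810.1840.

\bibitem{BG2}
O.~Brunat and J.-B.~Gramain,
\emph{A $2$-basic set of the alternating group}, arXiv:0902.3845.

\bibitem{Gr}
J.-B.~Gramain,
\emph{On defect groups for generalized blocks of the symmetric group},
arXiv:math/0703157.

\bibitem{GM}
J.-B.~Gramain and A.~Marciuk,
\emph{Restriction of characters to subgroups of wreath products and
basic sets for the symmetric group}, arXiv:1908.03474.

\bibitem{JK}
G.~James and A.~Kerber,
\emph{The representation theory of the symmetric group},
Encyclopedia Math. Appl. \textbf{16}, Addison-Wesley, 1981.

\bibitem{KOR}
B.~K\"ulshammer, J.~B.~Olsson and G.~R.~Robinson,
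\emph{Generalized blocks for symmetric groups},
Invent. Math. \textbf{151} (2003), 513--552.

\bibitem{LL}
B.~Leclerc and S.~Leidwanger,
\emph{Schur functions and affine Lie algebras},
J. Algebra \textbf{210} (1998), 103--144.

\bibitem{Lo}
N.~A.~Loehr,
\emph{Abacus proofs of Schur function identities},
SIAM J. Discrete Math. \textbf{24} (2010), 1356--1370.

\bibitem{Mac}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{Se}
J.-P.~Serre,
\emph{Linear representations of finite groups},
Graduate Texts in Math. \textbf{42}, Springer, 1977.

\bibitem{Tu}
P.~Turek,
\emph{Proof of the plethystic Murnaghan--Nakayama rule using Loehr's
labelled abacus}, arXiv:2312.02958.

\end{thebibliography}

\end{document}
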